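\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\renewcommand{\L}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\se}{\mathsf e}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\len}{\operatorname{len}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A class number formula for hyperplane arrangements]{A class number formula for hyperplane arrangements and Witten zeta functions}
\author{Claude}
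\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M32, 11R42, 52C35. Secondary: 11D57, 11M41, 17B22}
\keywords{Class number formula, hyperplane arrangement, Kronecker limit formula, M\"obius function, regulator, Witten zeta function}

\begin{document}

\begin{abstract}
We study the zeta function of a hyperplane arrangement over a ring of $S$-integers. In rank one it is a partial Dedekind zeta function, and for a Weyl arrangement over $\mathbb Z$ it is essentially the Witten zeta function. When the unit group has rank at most one, we determine when the series converges, continue it meromorphically to $\mathbb C$, and evaluate it at the origin. In unit rank one we obtain a class number formula: the function vanishes at the origin, and its derivative is the regulator, divided by the number of roots of unity, times an explicit rational invariant of the matroid. Over imaginary quadratic fields we obtain a Kronecker limit formula. The case of $\mathbb Z$ is a recent theorem of Au and Onodera.
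\end{abstract}

\maketitle

\section{Introduction}
Let $\Phi$ be an irreducible root system of rank $r$, with Weyl group $W$, weight lattice $P$ and Weyl vector $\rho$. Its \textit{Witten zeta function} is
$$\zeta_\Phi(s):=\sum_\lambda \frac1{(\dim V_\lambda)^{s}},$$
where $\lambda$ runs through the dominant weights and $V_\lambda$ is the irreducible representation of highest weight $\lambda$. The case $\Phi=A_1$ is the Riemann zeta function.

The values of $\zeta_\Phi(s)$ at positive even integers go back to Witten \cite{Witten} and Zagier \cite{Zagier}; see \cite{KMT} for the subsequent theory. Its behavior at nonpositive integers has been understood more recently \cite{KO,Au1,Au2}. Au and Onodera \cite{AO} proved that $(-1)^r|W|\zeta_\Phi(0)$ is the product of the exponents of $W$, and they evaluated $\zeta'_\Phi(0)$. Their results hold for the zeta function of any essential rational hyperplane arrangement, whose value at the origin is the M\"obius invariant of the arrangement.

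For $A_1$ these results are $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log(2\pi)$. These identities are the simplest instance of the analytic class number formula and the rational counterpart of Kronecker's limit formula. We show that both classical formulas extend to arrangements of arbitrary rank, over every ring of $S$-integers of a number field whose unit group has rank at most one.

We begin with the ring $\mathbb Z[1/p]$, where the result concerns representations. Write $n_{p'}$ for the part of $n$ that is prime to $p$, and put
$$\zeta_{\Phi,p}(s):=\sum_{\lambda+\rho\notin pP}\frac1{\bigl((\dim V_\lambda)_{p'}\bigr)^{s}}.$$
The restriction on $\lambda$ is needed because multiplying $\lambda+\rho$ by $p$ does not change the summand. For $A_1$ this series is $(1-p^{-s})\zeta(s)$.

\begin{theorem}\label{thm:witten}
For every prime $p$, the series $\zeta_{\Phi,p}(s)$ converges for $\Re(s)\gg0$ and continues meromorphically to $\mathbb C$. We have
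$$\zeta_{\Phi,p}(0)=0,\qquad \zeta'_{\Phi,p}(0)=\frac{c(\Phi)}{|W|}\log p,$$
where $c(\Phi)\in\mathbb Q$ is the invariant \eqref{eq:c} of the Weyl arrangement.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|ccccc|}
\hline
$\Phi$&$A_1$&$A_2$&$B_2$&$G_2$&$A_3$\\ \hline
$c(\Phi)$&$-1$&$12$&$18$&$\frac{75}2$&$-\frac{344}3$\\
$\zeta'_{\Phi,p}(0)/\log p$&$-\frac12$&$2$&$\frac94$&$\frac{25}8$&$-\frac{43}9$\\ \hline
\end{tabular}
\medskip
\caption{\small The constants of Theorem \ref{thm:witten} in small rank.}\label{table}
\end{table}

We now describe the general setting. Let $K$ be a number field with $w$ roots of unity. Let $S$ be a finite set of places containing the archimedean ones, and let $\OO$ be the ring of $S$-integers. Normalize the absolute values $\|\cdot\|_v$ as the moduli of the local fields $K_v$, and put $\Nm(y):=\prod_{v\in S}\|y\|_v$. Let $V=K^r$, and let $\Lambda\subset V$ be a finitely generated $\OO$-module spanning $V$. For a family $\L=(L_1,\ldots,L_N)$ of nonzero linear forms spanning $V^*$, with repetitions allowed, define the \textit{conical zeta function}
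$$\xi_\L(s):=\sum_{\substack{x\in\Lambda/\OO^\times\\ L_1(x)\cdots L_N(x)\ne0}}\frac1{\Nm\bigl(L_1(x)\cdots L_N(x)\bigr)^s}.$$
For $\OO=\mathbb Z$ this is half of the function studied in \cite{AO}. For $r=N=1$ it is a partial Dedekind zeta function, up to an exponential factor.

We assume throughout that $|S|\le2$. If $|S|=1$, then $\OO$ is $\mathbb Z$ or the ring of integers of an imaginary quadratic field. If $|S|=2$, then either one prime ideal has been inverted in such a ring, or $\OO$ is the ring of integers of a real quadratic, complex cubic or totally complex quartic field. In the case $|S|=2$, the regulator is $R:=\bigl|\log\|\varepsilon_0\|_v\bigr|$, where $\varepsilon_0$ is a fundamental unit of $\OO$ and $v\in S$.

Call $\L$ \textit{linked} if, whenever $\{1,\ldots,N\}$ is split into two nonempty parts, some $L_k$ lies in the span of the forms of each part. This is the finiteness condition of Evertse and Gy\H ory \cite{EG} for decomposable form equations. Every irreducible reflection arrangement satisfies it (Lemma \ref{lem:reflection}).

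\begin{theorem}\label{thm:continuation}
If $|S|=1$, or if $|S|=2$ and $\L$ is linked, then $\xi_\L(s)$ converges for $\Re(s)\gg0$ and continues meromorphically to $\mathbb C$. If $|S|=2$ and $\L$ is not linked, the series converges nowhere.
\end{theorem}

Let $\A$ be the arrangement of the hyperplanes $H_i:=\ker L_i$. For a flat $X$ of $\A$, write $\mu(X):=\mu_\A(V,X)$ for the M\"obius function of the intersection poset, and put $\mu_0:=\mu(\{0\})$.

To state our main result, attach to each form $L_i$ a real interval $[a_i,b_i]$, which is empty if $a_i>b_i$. Call a nonzero vector $x\in V$ \textit{active} if the intervals with $L_i(x)\ne0$ have a common point. Define
\begin{equation}\label{eq:c}
J(a,b):=\sum_{\substack{X\text{ flat with no}\\ \text{active vector}}}\mu(X),\qquad
c(\L):=\int_{\mathbb R^{2N}/\mathbb R\one}J(a,b)\,e^{-\sum_i(b_i-a_i)}\,da\,db.
\end{equation}
Here $\one=(1,\ldots,1)$, and the integral is computed by setting one coordinate equal to zero. For linked $\L$ it converges to a rational number, which depends only on the matroid of $\L$.

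\begin{theorem}[Class number formula]\label{thm:class}
Let $|S|=2$ and let $\L$ be linked. Then
$$\xi_\L(s)=c(\L)\,\frac Rw\,s+O(s^2)\qquad(s\to0).$$
\end{theorem}

For $r=N=1$ we have $c(\L)=-1$, and summing over the $h$ ideal classes gives the classical leading coefficient $-hR/w$. In general the field enters only through $R/w$, and the lattice $\Lambda$ does not enter at all. For instance, over the integers of any real quadratic field, with fundamental unit $\varepsilon_0>1$,
$$\sum_{\substack{(x,y)\in\OO^2/\OO^\times\\ xy(x+y)\neq0}}\frac1{|N_{K/\mathbb Q}(xy(x+y))|^{s}}=6\log\varepsilon_0\cdot s+O(s^2).$$
Proposition \ref{prop:paths} expresses $c(\L)$ as a finite sum over the intersection poset.

When there is only one place, the derivative does depend on the lattice. For a lattice $\mathfrak b\subset\mathbb C$, let $\Delta(\mathfrak b)=g_2(\mathfrak b)^3-27g_3(\mathfrak b)^2$.

\begin{theorem}[Kronecker limit formula]\label{thm:kronecker}
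Let $\OO$ be the ring of integers of an imaginary quadratic field $K\subset\mathbb C$. Then
$$\xi_\L(0)=\frac{\mu_0}w,\qquad
\xi'_\L(0)=-\frac1{6w}\sum_{\dim X=1}\mu(X)\sum_{k:\,X\not\subset H_k}\log\bigl|\Delta\bigl(L_k(\Lambda\cap X)\bigr)\bigr|,$$
where $X$ runs through the one-dimensional flats of $\A$.
\end{theorem}

The same proof recovers the formulas of \cite{AO} over $\mathbb Z$, and gives a limit formula for the modular graph functions of \cite{DGGV} (Remark \ref{rem:graph}). We also extend to number fields the vanishing at $s=-2$ that was predicted by Kurokawa and Ochiai \cite{KO} and proved for $\zeta_\Phi(s)$ in \cite{Au2} (Proposition \ref{prop:zeros}).

Multiple zeta series over number fields have been considered, mainly at positive integers, by Horozov \cite{Horozov} and Ai \cite{Ai}. Counting problems related to the coefficients of $\xi_\L(s)$ are studied in \cite{Thunder,BEG}. We have not found the continuation of $\xi_\L(s)$ to the origin in the literature when $r\ge2$ and the unit group is infinite.

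From \cite{AO} we take the plan of combining M\"obius inversion with a Mellin transform, cut into sectors according to the order of its variables. The proof there relies on rational generating functions of cones. These are not available here, since at an archimedean place of a real quadratic field the hyperplanes are irrational with respect to $\Lambda$. We work instead with smoothed counts of lattice points. In each sector, every place determines a flag of flats, and two flags always admit a common basis over $K$. In that basis a suitable unit acts on each coordinate separately. After rescaling by it, Poisson summation gives a complete asymptotic expansion, whose constant term is $J$. The use of a unit to continue a series of irrational slope goes back to Hecke \cite{Hecke}.

Our results do not cover $|S|\ge3$, because three flags need not have a common basis. In that range, even the convergence of the series for $A_2$ implies that the $S$-unit equation has finitely many solutions. A similar division between two and three places occurs for locally divergent torus orbits \cite{Tomanov}. We leave open whether a class number formula survives there as a limit $s\to0^+$.

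Section 2 collects combinatorial and arithmetic preliminaries, and Section 3 contains the analytic tool. The lattice point counts are expanded in Section 4. Section 5 proves Theorems \ref{thm:continuation}--\ref{thm:kronecker}. Section 6 treats Witten zeta functions and computes $c(\L)$.

\section{Preliminaries}
\subsection{Hyperplane arrangements}
The \textit{flats} of $\A$ are the intersections of subfamilies of the $H_i$, including $V$, ordered by reverse inclusion. Since the $L_i$ span $V^*$, the space $\{0\}$ is a flat, and every nonzero flat contains a one-dimensional flat.

The flats containing a subset $T\subset V$ form an interval starting at $V$. Hence
\begin{equation}\label{eq:mobius}
\sum_{X\supset T}\mu(X)=\begin{cases}0&\text{if $T$ is contained in some $H_i$},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
We also use the following case of Weisner's theorem \cite[Corollary 3.9.3]{Stanley}; see \cite[Lemma 2.2]{AO}. For every $k$,
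\begin{equation}\label{eq:weisner}
\sum_{\dim X=1,\ X\not\subset H_k}\mu(X)=-\mu_0.
\end{equation}

\begin{lemma}\label{lem:flags}
Given two chains of subspaces in a finite-dimensional $K$-vector space, there is a basis such that every member of either chain is spanned by a subset of the basis.
\end{lemma}
\begin{proof}
Refine both chains to complete flags. By the Bruhat decomposition of $\mathrm{GL}_k(K)$, a linear automorphism carries them to the standard flag and a permutation of the standard flag.
\end{proof}

\subsection{Configurations of intervals}\label{sec:intervals}
For $(a,b)\in\mathbb R^{2N}$ and $\tau\in\mathbb R$, put
$$\len(a,b):=\sum_i(b_i-a_i),\qquad Y_\tau:=\bigcap_{b_i<\tau}H_i,\qquad Z_\tau:=\bigcap_{a_i>\tau}H_i.$$
The active vectors are exactly the nonzero vectors of the flats $Y_\tau\cap Z_\tau$. So a flat contains an active vector if and only if it contains an active one-dimensional flat. Inclusion--exclusion and \eqref{eq:mobius} give
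\begin{equation}\label{eq:J}
J(a,b)=\sum_Q(-1)^{|Q|},
\end{equation}
where $Q$ runs through the sets of active one-dimensional flats whose union lies in no $H_i$. In particular, $J(a,b)=0$ if one hyperplane of $\A$ contains all active vectors.

An \textit{ordering} $\sigma$ is a total order on the $2N$ symbols $\sa_1,\ldots,\sa_N,\sbb_1,\ldots,\sbb_N$. It has $D:=2N-1$ \textit{gaps} between consecutive symbols. On the points $(a,b)$ whose coordinates increase strictly in the order $\sigma$, the function $J$ has a constant value $J_\sigma$. For the $j$-th gap, put
$$I_j:=\{i:\sbb_i\text{ precedes the gap}\},\qquad I_j':=\{i:\sa_i\text{ follows the gap}\},\qquad d_j:=N-|I_j|-|I'_j|.$$
If the consecutive differences of the coordinates are $g_1,\ldots,g_D$, then $\len(a,b)=\sum_jd_jg_j$. Call the $j$-th gap \textit{blocked} if some $L_k$ lies both in the span of $(L_i)_{i\in I_j}$ and in the span of $(L_i)_{i\in I'_j}$.

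\begin{lemma}\label{lem:blocked}
Let $\L$ be linked. Then every gap with $d_j\le0$ is blocked, and $J_\sigma=0$ if $\sigma$ has a blocked gap. Consequently
\begin{equation}\label{eq:c-sum}
c(\L)=\sum_{\sigma\text{ with no blocked gap}}\frac{J_\sigma}{d_1\cdots d_D}\in\mathbb Q.
\end{equation}
\end{lemma}
\begin{proof}
Let $d_j\le0$. If $I_j$ meets $I_j'$, the gap is blocked. Otherwise these sets partition $\{1,\ldots,N\}$. Both are nonempty, because there are symbols on both sides of the gap. The gap is therefore blocked, since $\L$ is linked.

Suppose that $L_k$ blocks a gap, and take a point $\tau_0$ in that gap. Then $Y_\tau\subset H_k$ for $\tau\ge\tau_0$, and $Z_\tau\subset H_k$ for $\tau\le\tau_0$. Hence $H_k$ contains all active vectors, and $J_\sigma=0$. Integration over $g_1,\ldots,g_D>0$ now gives \eqref{eq:c-sum}.
\end{proof}

\subsection{Local fields and cutoff functions}\label{sec:local}
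Put $K_S:=\prod_{v\in S}K_v$. For $t\in K_S$, we write $\|t\|_v$ for the absolute value of its $v$-component. We use the following standard facts; see \cite{Tate}. A fractional ideal of $\OO$ is discrete and cocompact in $K_S$. Its nonzero elements satisfy $\Nm(x)\gg1$, and the number of its elements with $\max_v\|x\|_v\le T$ grows polynomially in $T$. Its dual lattice for the standard additive character of $K_S$ is again a fractional ideal.

A function of archimedean and nonarchimedean variables is called \textit{smooth} if it is $C^\infty$ in the former and invariant under an open subgroup of translations in the latter. A family of smooth functions is \textit{bounded} if each derivative is uniformly bounded and one subgroup serves for the whole family.

Fix a compactly supported $C^\infty$ function $\varphi:[0,\infty)\to[0,\infty)$ that equals $1$ near $0$. Then $y\mapsto\varphi(\|y\|_v)$ is smooth and compactly supported on $K_v$. The Mellin transform $\widetilde\varphi(s):=\int_0^\infty\varphi(t)t^{s-1}dt$ is the sum of $1/s$ and an entire function. For $y\neq0$ and $\Re(s)>0$,
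\begin{equation}\label{eq:mellin}
\int_{\mathbb R}\varphi(e^{-b}\|y\|_v)e^{-sb}\,db=\widetilde\varphi(s)\,\|y\|_v^{-s}.
\end{equation}

\section{Dirichlet series of regular sequences}
Fix $\omega\in K_S$ with $0<\|\omega\|_v<1$ for all $v\in S$, and let $B:=\{z\in K_S:\|z\|_v\le1\text{ for all }v\}$. In this section $D\geq0$ is arbitrary. We call $F:\mathbb Z_{\ge0}^D\to\mathbb C$ \textit{regular} if
$$F(m)=\beta_1^{m_1}\cdots\beta_D^{m_D}\,G(\omega^{m_1},\ldots,\omega^{m_D})$$
for some $\beta_j>0$ and some smooth function $G$ on $B^D$. Fixing some of the variables of a regular sequence leaves a regular sequence.

A \textit{monomial} $\chi$ on $K_S$ is a product of nonnegative powers of the archimedean components and, at complex places, of their conjugates. It satisfies $\chi(\omega^m)=\chi(\omega)^m$. By Taylor's formula, $F$ has an asymptotic expansion
$$F\sim\sum_\gamma F_\gamma\,\gamma^{m_j}\qquad(m_j\to\infty,\text{ other variables fixed}),$$
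where $\gamma$ runs through the distinct numbers $\beta_j\chi(\omega)$. These numbers tend to $0$, and the expansion is unique. We write $\CT_jF$ for the coefficient belonging to $\gamma=1$. It is a regular sequence in the other variables. The operators $\CT_j$ commute. We write $\CT_T$ for their product over $j\in T$, and $\CT$ for the product of all of them.

For $d\in\mathbb R_{>0}^D$ and $\delta\in\{0,1\}^D$, put
$$M_F(s):=\sum_{m_1\ge\delta_1,\ldots,m_D\geq\delta_D}F(m)\,e^{-s(d_1m_1+\cdots+d_Dm_D)}.$$

\begin{proposition}\label{prop:analytic}
Let $F$ be regular.
\begin{enumerate}
\item[(a)] The series $M_F(s)$ converges absolutely for $\Re(s)\gg0$. It continues meromorphically to $\mathbb C$, with poles of order at most $D$.
\item[(b)] As $s\to0$, we have $M_F(s)=\dfrac{\CT F}{d_1\cdots d_D}\,s^{-D}+O(s^{1-D})$.
\item[(c)] If $D\ge2$ and $\CT_TF=0$ whenever $|T|=D-1$, then $M_F(s)=O(s^{2-D})$.
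\end{enumerate}
When $\beta$ is fixed and $G$ varies in a bounded family, the possible poles are fixed and all estimates are uniform.
\end{proposition}
\begin{proof}
Convergence follows from the boundedness of $G$. Fix a large integer $M$. Let $\pi_{j,\chi}G$ be the coefficient of $\chi$ in the Taylor expansion of $G$ at $z_j=0$, and put
$$\varrho_jG:=G-\sum_{\deg\chi<M}\chi(z_j)\,\pi_{j,\chi}G.$$
Let $\theta<1$ bound the moduli of the archimedean components of $\omega$. For $U\subset\{1,\ldots,D\}$ and monomials $\chi_j$, we have
\begin{equation}\label{eq:remainder}
\Bigl(\prod_{j\in U}\varrho_j\prod_{j\notin U}\pi_{j,\chi_j}G\Bigr)\bigl((\omega^{m_j})_{j\in U}\bigr)\ll\prod_{j\in U}\theta^{Mm_j}.
\end{equation}
Indeed, for large $m_j$ the nonarchimedean component of $\omega^{m_j}$, if there is one, can be replaced by $0$. We then apply Taylor's formula with integral remainder in each such variable. For bounded $m_j$, the factor $\theta^{Mm_j}$ is absorbed in the implied constant.

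Expanding $G$ in all variables and summing the geometric series gives
\begin{equation}\label{eq:expansion}
M_F(s)=\sum_U\ \sum_{(\chi_j)_{j\notin U}}h_{U,\chi}(s)\prod_{j\notin U}\frac{\bigl(\beta_j\chi_j(\omega)e^{-sd_j}\bigr)^{\delta_j}}{1-\beta_j\chi_j(\omega)e^{-sd_j}}.
\end{equation}
By \eqref{eq:remainder}, the series $h_{U,\chi}(s)$ converge absolutely in any prescribed right half-plane once $M$ is large. This proves (a) and the uniformity.

A factor in \eqref{eq:expansion} has a pole at $s=0$ exactly when $\beta_j\chi_j(\omega)=1$. Group the terms according to the set $T$ of such indices $j$. The group belonging to $T$ equals
$$h_T(s)\prod_{j\in T}\frac{e^{-sd_j\delta_j}}{1-e^{-sd_j}},$$
where $h_T$ is holomorphic at $0$ and continues the Dirichlet series of $\prod_{j\notin T}(1-\CT_j)\CT_TF$. For $T=\{1,\ldots,D\}$ we have $h_T=\CT F$, which gives (b). Under the hypothesis of (c), we have $h_T=0$ whenever $|T|\ge D-1$.
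\end{proof}

By the uniformity, these conclusions may be integrated over a parameter that runs through a compact cube.

\section{Theta series of an arrangement}
\subsection{Two places}\label{sec:two}
Let $|S|=2$. Label the places $1$ and $2$, with $1$ archimedean. For a flat $X$ and $(a,b)\in\mathbb R^{2N}$, define the finite sums
$$\Theta_X(a,b):=\sum_{x\in\Lambda\cap X}\ \prod_{i=1}^N\varphi\bigl(e^{-b_i}\|L_i(x)\|_1\bigr)\,\varphi\bigl(e^{a_i}\|L_i(x)\|_2\bigr),\qquad \Theta:=\sum_X\mu(X)\Theta_X.$$
By \eqref{eq:mobius}, $\Theta$ is the same sum taken over those $x\in\Lambda$ that lie on no $H_i$.

For each flat $X$, of dimension $k$ say, and each ordering $\sigma$, use Lemma \ref{lem:flags} to choose a basis $e_1,\ldots,e_k$ of $X$ adapted to the two chains $X\cap Y_\tau$ and $X\cap Z_\tau$ determined by $\sigma$. Put
$$\Gamma:=\Bigl\{(x_\nu)\in K^k:\sum_\nu x_\nu e_\nu\in\Lambda\Bigr\}.$$
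Choose a positive integer $f$ with $f\OO^k\subset\Gamma\subset f^{-1}\OO^k$ for all the finitely many pairs $(X,\sigma)$. Then choose a unit $\varepsilon\equiv1\pmod{f^2\OO}$ with
$$\ell:=\log\|\varepsilon\|_1=-\log\|\varepsilon\|_2>0.$$
Multiplying any single coordinate by $\varepsilon^{\pm1}$ preserves $\Gamma$. We take $\omega:=(\varepsilon^{-1},\varepsilon)\in K_S$.

Each $\Theta_X$ is invariant under translation by $\ell\one$. Write
$$(a,b)=y+\ell n,\qquad y\in[0,\ell)^{2N},\quad n\in\mathbb Z^{2N}/\mathbb Z\one.$$
We denote the coordinates of $y$ and $n$ belonging to a symbol $\se$ by $y(\se)$ and $n(\se)$. Sort the coordinates of $n$, breaking ties by a fixed order of the symbols. This assigns an ordering $\sigma$ to $n$. The classes $n$ with a given $\sigma$ are parametrized by their consecutive differences $m_j\ge\delta_j$, where $\delta\in\{0,1\}^D$ depends only on $\sigma$. We have $\len(n)=\sum_jd_jm_j$.

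\begin{proposition}\label{prop:theta}
Fix $X$ and $\sigma$. The sequence $F(m):=\Theta_X(y+\ell n)$ is regular, with $\beta$ independent of $y$ and with $G$ in a bounded family. Its constant term is
$$\CT F=\begin{cases}1&\text{if $X$ has no active vector for the ordering $\sigma$},\\0&\text{otherwise}.\end{cases}$$
\end{proposition}
\begin{proof}
\emph{Step 1: locate the active vectors.} Among the symbols whose index $i$ satisfies $L_i(e_\nu)\ne0$, let $\sbb(\nu)$ be the first of the $\sbb_i$, and let $\sa(\nu)$ be the last of the $\sa_i$. The spaces $X\cap Y_\tau$ are spanned by basis vectors, and their dimension drops by at most one at a time. Hence the symbols $\sbb(1),\ldots,\sbb(k)$ are distinct. The same holds for $\sa(1),\ldots,\sa(k)$. Put
$$\Pi:=\{\nu:\sa(\nu)\text{ precedes }\sbb(\nu)\},\qquad\kappa_\nu:=n(\sbb(\nu))-n(\sa(\nu)).$$
Then $\kappa_\nu\ge0$ for $\nu\in\Pi$, and $\kappa_\nu\le0$ otherwise. The vector $e_\nu$ is active if and only if $\nu\in\Pi$. Each space $X\cap Y_\tau\cap Z_\tau$ is spanned by basis vectors, so $X$ has an active vector if and only if $\Pi\ne\varnothing$.

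\smallskip
\emph{Step 2: rescale by units.} For $z\in B^D$ and symbols $\se,\se'$, let $z^{\se,\se'}$ be the product of the $z_j$ over the gaps between $\se$ and $\se'$. For $t\in K_S^k$, put
$$\Psi(z;t):=\prod_{i=1}^N
\varphi\Bigl(e^{-y(\sbb_i)}\Bigl\|\sum_\nu z^{\sbb(\nu),\sbb_i}L_i(e_\nu)t_\nu\Bigr\|_1\Bigr)\,
\varphi\Bigl(e^{y(\sa_i)}\Bigl\|\sum_\nu z^{\sa_i,\sa(\nu)}L_i(e_\nu)t_\nu\Bigr\|_2\Bigr).$$
At the first place, consider the $k$ linear forms in $t$ whose symbols are $\sbb(1),\ldots,\sbb(k)$. Their matrix is triangular after reordering, and its diagonal entries are nonzero and independent of $z$. The same holds at the second place for $\sa(1),\ldots,\sa(k)$. Thus $\Psi(z;\cdot)$ is supported in a compact set independent of $z$ and $y$. As $y$ varies, the functions $\Psi$ form a bounded smooth family. Also $\Psi(z;0)=1$.

Every element of $\Lambda\cap X$ is uniquely of the form $\sum_\nu\varepsilon^{n(\sa(\nu))}x_\nu e_\nu$ with $(x_\nu)\in\Gamma$. For $u\in K$, we have
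$$e^{-\ell n(\sbb_i)}\|u\|_1=\|\varepsilon^{-n(\sbb_i)}u\|_1,\qquad e^{\ell n(\sa_i)}\|u\|_2=\|\varepsilon^{-n(\sa_i)}u\|_2.$$
Substituting these into the definition of $\Theta_X$ gives
\begin{equation}\label{eq:rescaled}
F(m)=\sum_{x\in\Gamma}\Psi\Bigl(z;\bigl(\varepsilon^{-\kappa_\nu}x_\nu,\ x_\nu\bigr)_\nu\Bigr),\qquad z_j=\omega^{m_j},
\end{equation}
where a pair denotes an element of $K_S=K_1\times K_2$.

\smallskip
\emph{Step 3: apply Poisson summation.} Let $u_\nu\in K_1$ be the first component of $z^{\sa(\nu),\sbb(\nu)}$. This is a nonconstant monomial in $z$, and it equals $\varepsilon^{-|\kappa_\nu|}$ when $z_j=\omega^{m_j}$. Split $\Gamma$ into cosets of $f\OO^k$ and apply Poisson summation in the variables $x_\nu$ with $\nu\in\Pi$. Writing $\widehat\Psi$ for the Fourier transform in those variables, we obtain
\begin{equation}\label{eq:poisson}
F(m)=\exp\Bigl(\ell\sum_{\nu\in\Pi}\kappa_\nu\Bigr)\,G(z),\qquad
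G(z):=\sum_{x\in\Gamma'}g(x)\,\widehat\Psi\Bigl(z;\bigl(u_\nu^{-1}x_\nu,\ x_\nu\bigr)_\nu\Bigr).
\end{equation}
Here $\Gamma'\subset K^k$ is a product of fractional ideals and $g$ is a bounded function. Neither depends on $m$ or $y$. If $\Pi=\varnothing$, then $\widehat\Psi=\Psi$ and $g$ is the indicator function of $\Gamma$.

We claim that $G$ extends smoothly across the loci $u_\nu=0$. Put $|t|:=\max_{\nu,v}\|t_\nu\|_v$, and let $t$ be the argument of $\widehat\Psi$ in a term with $x\ne0$. This term involves $u_\nu^{-1}$ only when $x_\nu\ne0$. For such $\nu$,
$$|t|\ge|x|,\qquad |t|^2\ge\|u_\nu\|_1^{-1}\Nm(x_\nu)\gg\|u_\nu\|_1^{-1}.$$
Differentiation in $z$ therefore produces only factors bounded by powers of $|t|$. All derivatives of $\widehat\Psi$ decay rapidly in $t$, uniformly in $z$ and $y$. So for every $A$, each derivative of the term is
$$O\Bigl((1+|x|)^{-A}\prod_{\nu:\,x_\nu\ne0}\|u_\nu\|_1^{A}\Bigr).$$
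The nonarchimedean components of $z$, if any, enter only through the first argument of $\widehat\Psi$. Summing over $x$ proves the claim, uniformly in $y$. Hence $F$ is regular. The estimate also shows that the terms with $x\ne0$ do not contribute to the Taylor series of $G$ at $z=0$.

\smallskip
\emph{Step 4: take the constant term.} If $\Pi=\varnothing$, this Taylor series is that of $\Psi(z;0)=1$, and $\CT F=1$.

Let $\Pi\ne\varnothing$. The function $\widehat\Psi(z;0)$ is a smooth function of the nonconstant products $z^{\sbb(\nu),\sbb_i}$ and $z^{\sa_i,\sa(\nu)}$, regarded as independent variables. Indeed, the triangularity in Step 2 holds for any values of these variables. So its Taylor series is a series of monomials in these products.

Identify $\mathbb Z^D$ with $\mathbb Z^{2N}/\mathbb Z\one$ by consecutive differences in the order $\sigma$. At $z_j=\omega^{m_j}$, each of these monomials becomes a character of this group. It involves only differences of two $\sa$-coordinates or of two $\sbb$-coordinates. Hence it is trivial on the vector whose $\sbb$-coordinates are $1$ and whose $\sa$-coordinates are $0$. On the same vector, the exponential factor in \eqref{eq:poisson} takes the value $e^{\ell|\Pi|}\ne1$. The trivial character therefore does not occur in the expansion of $F$, and $\CT F=0$.
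\end{proof}

\begin{lemma}\label{lem:support}
If the $j$-th gap of $\sigma$ is blocked, then $m_j$ is bounded, uniformly in $y$, on the set where $\Theta(y+\ell n)\ne0$.
\end{lemma}
\begin{proof}
Let $L_k$ block the gap. If $\Theta(a,b)\ne0$, there is $x\in\Lambda$ with $L_k(x)\ne0$, $\|L_i(x)\|_1\ll e^{b_i}$ and $\|L_i(x)\|_2\ll e^{-a_i}$ for all $i$. Express $L_k$ through $(L_i)_{i\in I_j}$ at the first place, and through $(L_i)_{i\in I'_j}$ at the second. This gives
$$1\ll\|L_k(x)\|_1\|L_k(x)\|_2\ll\exp\Bigl(\max_{i\in I_j}b_i-\min_{i\in I'_j}a_i\Bigr)\ll e^{-\ell m_j}.\qedhere$$
\end{proof}

\subsection{One place}\label{sec:one}
Let $|S|=1$. Take $\omega:=\frac12$ and $\ell:=\log\|2\|$. For $b\in[0,\infty)^N$, put
$$\Theta_X(b):=\sum_{x\in\Lambda\cap X}\prod_{i=1}^N\varphi\bigl(e^{-b_i}\|L_i(x)\|\bigr).$$
Write $b=y+\ell n$ with $y\in[0,\ell)^N$ and $n\in\mathbb Z_{\ge0}^N$, and sort $n$ as before. After relabelling the forms, each of the $N!$ sectors is given by $n_i=m_1+\cdots+m_i$ with $m_j\ge\delta_j$. On it, $\sum_in_i=\sum_j(N-j+1)m_j$.

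\begin{proposition}\label{prop:theta-one}
On each sector, $F(m):=\Theta_X(y+\ell n)$ is regular, with $\beta$ independent of $y$ and with $G$ in a bounded family. If $\dim X\ge2$, then $\CT_TF=0$ whenever $|T|=N-1$.
\end{proposition}
\begin{proof}
Let $k=\dim X$. Choose a basis $e_1,\ldots,e_k$ adapted to the chain $X\cap H_1\cap\cdots\cap H_i$. Put $\kappa_\nu:=n_i$, where $i$ is the least index with $L_i(e_\nu)\ne0$. Then \eqref{eq:rescaled} holds with the second place omitted and with $\varepsilon=2$. No rescaling of $\Gamma$ is needed, since there are no $\sa$-coordinates. Step 3 above, with $\Pi=\{1,\ldots,k\}$ and $u_\nu=z_1\cdots z_i$, proves regularity.

As $m_1\to\infty$ with the other variables fixed, $F$ is the sum over a lattice of the dilates of a fixed test function. By Poisson summation,
\begin{equation}\label{eq:first}
F(m)=Ce^{k\ell m_1}+O(e^{-Am_1})\qquad\text{for every }A,
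\end{equation}
with $C$ independent of $m_1$. Hence $\CT_1F=0$ if $k\ge1$.

It remains to treat $T=\{2,\ldots,N\}$ when $k\ge2$. Let $h$ be the least index with $X\cap H_1\cap\cdots\cap H_h=\{0\}$, so that $h\ge2$. The first $h$ factors confine $x$ to a finite set, on which the later factors equal $1$ once $m_{h+1}$ is large. Thus, if $h<N$, applying $\CT_{h+1}$ deletes the later factors.

The first $h-1$ factors do not involve $m_h$. They are constant on the cosets of the line $X\cap H_1\cap\cdots\cap H_{h-1}$, and their product vanishes on all but finitely many cosets meeting $\Lambda\cap X$. Poisson summation of the $h$-th factor along each coset shows that the remaining sum is $C'e^{\ell m_h}+O(e^{-Am_h})$ for every $A$. Its constant term in $m_h$ is zero.
\end{proof}

\section{The conical zeta function at the origin}
\subsection{The class number formula}
\begin{proof}[Proof of Theorem \ref{thm:continuation} for $|S|=2$ and of Theorem \ref{thm:class}]
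Suppose first that $\L$ is not linked, and let $I\sqcup I'$ be a partition that shows this. No $L_i$ with $i\in I$ lies in the span of $(L_j)_{j\in I'}$. So there is $x\in\Lambda$ on which the forms indexed by $I'$ vanish and those indexed by $I$ do not. Choose $x'$ in the same way with $I$ and $I'$ exchanged. The vectors $x+\varepsilon_0^jx'$, for $j\in\mathbb Z$, are inequivalent modulo units, and they all give the same summand. Hence the series diverges for every $s$.

Now let $\L$ be linked. The unit group acts freely on $\Lambda\setminus\{0\}$, and $\langle\varepsilon\rangle$ has index $w\ell/R$ in it. For real $s>0$, equation \eqref{eq:mellin} and Tonelli's theorem give
\begin{align}
\frac{w\ell}R\,\widetilde\varphi(s)^{2N}\xi_\L(s)
&=\int_{\mathbb R^{2N}/\ell\mathbb Z\one}\Theta(a,b)\,e^{-s\len(a,b)}\,da\,db\notag\\
&=\sum_\sigma\int_{[0,\ell)^{2N}}e^{-s\len(y)}\sum_{m\ge\delta}\Theta(y+\ell n)\,e^{-s\ell(d_1m_1+\cdots+d_Dm_D)}\,dy.\label{eq:unfold}
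\end{align}

Fix $\sigma$. By Lemma \ref{lem:support}, the variables belonging to blocked gaps take only finitely many values. By Lemma \ref{lem:blocked}, the other variables have $d_j>0$. Fix the former and substitute $\Theta=\sum_X\mu(X)\Theta_X$. Propositions \ref{prop:theta} and \ref{prop:analytic} show that \eqref{eq:unfold} converges for $\Re(s)\gg0$ and continues meromorphically to $\mathbb C$. The same is then true of $\xi_\L(s)$.

An ordering with a blocked gap leaves at most $D-1$ variables, so it contributes $O(s^{1-D})$ at the origin. For any other ordering, Proposition \ref{prop:theta} gives $\CT\,\Theta(y+\ell n)=J_\sigma$ for every $y$. By Proposition \ref{prop:analytic}(b), such an ordering contributes
$$\ell^{2N}\frac{J_\sigma}{(\ell d_1)\cdots(\ell d_D)}\,s^{-D}+O(s^{1-D}).$$
Recall that $D=2N-1$. Summing over $\sigma$ and using \eqref{eq:c-sum}, we find
$$\frac{w\ell}R\,\widetilde\varphi(s)^{2N}\xi_\L(s)=\ell\,c(\L)\,s^{1-2N}+O(s^{2-2N}).$$
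Since $\widetilde\varphi(s)=s^{-1}+O(1)$, Theorem \ref{thm:class} follows.
\end{proof}

\subsection{The Kronecker limit formula}\label{sec:kronecker}
Let $S=\{v\}$. For a lattice $\mathfrak b\subset K_v$, put $E_{\mathfrak b}(s):=\sum_{0\ne t\in\mathfrak b}\|t\|^{-s}$. This function is meromorphic, and $E_{\mathfrak b}(0)=-1$. The value of $\zeta'(0)$ and Kronecker's first limit formula \cite[Chapter I]{Siegel}, moved to $s=0$ by the functional equation, give
\begin{equation}\label{eq:classical}
E'_{q\mathbb Z}(0)=\log\frac{|q|}{2\pi}\quad(K_v=\mathbb R),\qquad E'_{\mathfrak b}(0)=-\frac16\log|\Delta(\mathfrak b)|\quad(K_v=\mathbb C).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:continuation} for $|S|=1$ and of Theorem \ref{thm:kronecker}]
Choose $\varphi$ with support below every nonzero value of $\|L_i(x)\|$ on $\Lambda$. For a flat $X$, put
$$\Xi_X(s):=\widetilde\varphi(s)^{-N}\int_{[0,\infty)^N}\Theta_X(b)\,e^{-s(b_1+\cdots+b_N)}\,db.$$
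By Propositions \ref{prop:theta-one} and \ref{prop:analytic}, this converges for $\Re(s)\gg0$, continues meromorphically, and satisfies
\begin{equation}\label{eq:double-zero}
\Xi_X(s)=O(s^2)\qquad\text{if }\dim X\ge2.
\end{equation}
On the other hand, we may integrate term by term. Each factor becomes $\|L_i(x)\|^{-s}$ if $L_i(x)\ne0$, and $\eta(s):=1/(s\widetilde\varphi(s))$ if $L_i(x)=0$. Hence \eqref{eq:mobius} gives
$$w\,\xi_\L(s)=\sum_X\mu(X)\,\Xi_X(s),$$
which proves the continuation.

We have $\eta(0)=1$ and $\Xi_{\{0\}}=\eta^N$. Let $\dim X=1$, and let $N_X$ be the number of $k$ with $X\not\subset H_k$. Write $\Lambda\cap X=\mathfrak a u$, with $\mathfrak a$ a fractional ideal. Then
$$\Xi_X(s)=\eta(s)^N+\eta(s)^{N-N_X}E_{\mathfrak a}(N_Xs)\prod_{k:\,X\not\subset H_k}\|L_k(u)\|^{-s}.$$
Since $E'_{q\mathfrak a}(0)=E'_{\mathfrak a}(0)+\log\|q\|$, it follows that
$$\Xi_X(0)=0,\qquad\Xi_X'(0)=N_X\eta'(0)+\sum_{k:\,X\not\subset H_k}E'_{L_k(\Lambda\cap X)}(0).$$
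Summing \eqref{eq:weisner} over $k$ gives $N\mu_0+\sum_{\dim X=1}\mu(X)N_X=0$, so the terms with $\eta'(0)$ cancel. Together with \eqref{eq:double-zero}, this yields
\begin{equation}\label{eq:one-place}
w\,\xi_\L(s)=\mu_0+s\sum_{\dim X=1}\mu(X)\sum_{k:\,X\not\subset H_k}E'_{L_k(\Lambda\cap X)}(0)+O(s^2).
\end{equation}
The second formula in \eqref{eq:classical} now gives Theorem \ref{thm:kronecker}.
\end{proof}

\begin{remark}\label{rem:graph}
(a) For $K=\mathbb Q$, equation \eqref{eq:one-place} and the first formula in \eqref{eq:classical} give Theorems 1.3 and 1.4 of \cite{AO}.

(b) Let the $L_i$ have rational coefficients, and let $\mathfrak b\subset\mathbb C$ be any lattice. The proof applies to $\Lambda=\mathfrak b^r\subset\mathbb C^r$. Indeed, the adapted bases can be chosen over $\mathbb Q$, and the argument only requires $\Gamma$ to be commensurable with $\mathfrak b^k$. For a one-dimensional flat $X$, let $u_X$ generate $X\cap\mathbb Z^r$, and let $m_X$ be the product of the nonzero numbers $|L_k(u_X)|$. Omitting the terms with a vanishing factor, we obtain
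$$\sum_{x\in\mathfrak b^r}\frac1{|L_1(x)\cdots L_N(x)|^{2s}}=\mu_0+s\Bigl(\frac{N\mu_0}6\log|\Delta(\mathfrak b)|+2\sum_{\dim X=1}\mu(X)\log m_X\Bigr)+O(s^2).$$
For the edge forms on the lattice of flows of a bridgeless graph, the left side is, up to normalization, the modular graph function of \cite{DGGV} with all exponents equal to $s$.
\end{remark}

\subsection{Trivial zeros}
\begin{proposition}\label{prop:zeros}
Suppose that $S$ contains no finite place, and that $\L$ is linked if $|S|=2$. Let $q$ be a positive integer, which is even if $K$ has a real place. Then $\xi_\L(-q)=0$.
\end{proposition}
\begin{proof}
Replace $\varphi$ by a cutoff that equals $t^q$ near $0$. The functions $y\mapsto\varphi(\|y\|_v)$ remain smooth, so the regularity statements of Section 4 and Lemma \ref{lem:support} remain true. Now $\widetilde\varphi(s)$ has a simple pole at $-q$.

If $|S|=2$, the right side of \eqref{eq:unfold} has a pole of order at most $2N-1$ at $-q$, while $\widetilde\varphi(s)^{2N}$ has a pole of order $2N$. If $|S|=1$, take the support of $\varphi$ as in Section \ref{sec:kronecker}. Then $w\xi_\L=\Xi_V$, because $\varphi(0)=0$. On each sector, \eqref{eq:first} shows that the regular sequence $F(m)e^{q\ell(n_1+\cdots+n_N)}$ has zero constant term. So the integral defining $\Xi_V$ has a pole of order at most $N-1$ at $-q$, by Proposition \ref{prop:analytic}(b).
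\end{proof}

\section{Witten zeta functions and the constant $c(\L)$}
\subsection{Reflection arrangements}
\begin{lemma}\label{lem:reflection}
The forms defining the arrangement of an irreducible finite real or complex reflection group are linked.
\end{lemma}
\begin{proof}
Fix an invariant inner product, and let $I\sqcup I'$ be a partition into nonempty parts. By irreducibility, there are $i\in I$ and $j\in I'$ such that $L_i$ and $L_j$ are not orthogonal. We may assume that they are not proportional. A reflection in $H_i$ maps $L_j$ to $L_j+qL_i$ with $q\ne0$, and this is a multiple of some $L_k$. If $k\in I$, then $L_j$ lies in both spans. If $k\in I'$, then $L_i$ does.
\end{proof}

In particular, Theorem \ref{thm:class} applies over $\mathbb Q(\sqrt5)$ to the noncrystallographic Coxeter groups of ranks three and four.

\begin{proof}[Proof of Theorem \ref{thm:witten}]
Take $K=\mathbb Q$, $S=\{\infty,p\}$ and $\Lambda=P[1/p]$, and let $\L$ consist of the positive coroots. Then $w=2$, $R=\log p$, and $\Nm(n)=|n|_{p'}$ for nonzero integers $n$. The nonzero classes in $\Lambda/\OO^\times$ correspond to the vectors of $P\setminus pP$ up to sign. Weyl's dimension formula and the simply transitive action of $W$ on the chambers give
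$$\xi_\L(s)=\frac{|W|}2\,\Nm\Bigl(\prod_{i}L_i(\rho)\Bigr)^{-s}\zeta_{\Phi,p}(s).$$
The result follows from Lemma \ref{lem:reflection} and Theorems \ref{thm:continuation} and \ref{thm:class}.
\end{proof}

\subsection{Evaluation of $c(\L)$}
Let $\L$ be linked. For a flat $Y$, let $n_Y$ be the number of $i$ with $Y\subset H_i$. Call a pair of flats $(Y,Z)$ \textit{separated} if no $H_i$ contains both. If also $Y,Z\ne V$, then $n_Y+n_Z<N$, because $\L$ is linked.

A \textit{path} $\pi$ is a sequence $(Y_1,Z_1),\ldots,(Y_t,Z_t)$, with $t\geq1$, of separated pairs of flats different from $V$, subject to two conditions. First, $Y_1$ and $Z_t$ are hyperplanes. Second, each step either shrinks $Y$ by one dimension or enlarges $Z$ by one dimension, leaving the other flat fixed. With $\nu_j:=N-n_{Y_j}-n_{Z_j}$, put
$$\operatorname{wt}(\pi):=n_{Y_1}n_{Z_t}\frac{\prod_{j=1}^{t-1}|\nu_{j+1}-\nu_j|}{\nu_1\cdots\nu_t},\qquad J(\pi):=\sum_X\mu(X).$$
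In the last sum, $X$ runs through the flats that meet each of $Z_1$, $Y_1\cap Z_1,\ldots,Y_t\cap Z_t$, $Y_t$ only in $0$.

\begin{proposition}\label{prop:paths}
We have
$$c(\L)=N\mu_0+\sum_{\pi}\operatorname{wt}(\pi)J(\pi).$$
\end{proposition}
\begin{proof}
The function $J(a,b)$ depends only on the step functions $Y_\tau$ and $Z_\tau$ of Section \ref{sec:intervals}. Let $\bar b_i$ be the time at which $Y_\tau$ enters $H_i$, and let $\bar a_i$ be the time at which $Z_\tau$ leaves $H_i$. We may assume that the coordinates of $(a,b)$ are distinct.

At a jump from $Y$ to $Y'$, there are $n_{Y'}-n_Y$ indices whose time $\bar b_i$ is the time of the jump. Exactly one of them has $b_i=\bar b_i$. For the others, $b_i$ ranges freely over $(\bar b_i,\infty)$, and $e^{-b_i}$ integrates to $e^{-\bar b_i}$. The same applies to the $a_i$.

If $\bar b_i<\bar a_i$ for some $i$, then $H_i$ contains all active vectors and $J=0$. Otherwise every pair $(Y_\tau,Z_\tau)$ is separated, and
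$$\sum_i(\bar b_i-\bar a_i)=\int_{\mathbb R}(N-n_{Y_\tau}-n_{Z_\tau})\,d\tau.$$
Integrate over the times between jumps. This writes $c(\L)$ as a weighted sum of the values of $J$ over sequences of separated pairs leading from $(V,\{0\})$ to $(\{0\},V)$. Each jump contributes the absolute change of $n_Y+n_Z$ to the weight, and each intermediate pair contributes $(N-n_Y-n_Z)^{-1}$.

For a nonzero flat $Z$, each $H_i\not\supset Z$ cuts out exactly one flat $Z'$ of codimension one in $Z$. Hence
$$\sum_{Z'}\frac{n_{Z'}-n_Z}{N-n_Z}=1.$$
By induction, the initial segments from $(V,\{0\})$ to a given pair $(V,Z)$, including the factor of that last pair, have total weight $1$. Their active vectors are the nonzero vectors of $Z$. Final segments behave in the same way.

The sequences passing through $(V,V)$ have $J=\mu_0$. Their total weight is $N$, since the factor $1/N$ of that pair occurs only once. Every other sequence consists of an initial segment, a path and a final segment. This gives the formula.
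\end{proof}

\begin{example}
In rank one there are no paths, and $c(\L)=-N$. Consider next $N\ge3$ distinct lines in the plane. Then $\mu_0=N-1$, and the paths are the $N(N-1)$ ordered pairs of distinct lines. Each has weight $1/(N-2)$ and $J=1$. Hence
$$c(\L)=\frac{N(N-1)^2}{N-2}.$$
The cases $N=3,4,6$ give the entries for $A_2$, $B_2$ and $G_2$ in Table \ref{table}.
\end{example}

\begin{example}
The arrangement of $A_3$ has six planes and $\mu_0=-6$. It has four triple lines, with $\mu=2$, and three double lines, with $\mu=1$. Each plane contains two triple lines and one double line. Two distinct lines are separated exactly when both are double. The paths are listed below, with $H,H'$ denoting planes and $Y,Z$ denoting lines. The values of $J$ follow from its definition or from \eqref{eq:J}.
$$\begin{array}{l|l|c|c|c}
\text{path}&\text{type}&\text{number}&\text{weight}&J\\ \hline
(H,H')&H\cap H'\text{ triple}&24&1/4&-3\\
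&H\cap H'\text{ double}&6&1/4&-4\\ \hline
(H,Z),(H,H')\ \text{ or }\ (H,H'),(Y,H')&Z\text{ (resp. }Y)\text{ triple}&72&1/4&-2\\
&Z\text{ (resp. }Y)\text{ double}&48&1/12&-1\\ \hline
(H,Z),(H,H'),(Y,H')&Y,Z\text{ triple}&48&1/4&-1\\
&\text{one triple, one double}&48&1/12&-1\\
&Y,Z\text{ double}&24&1/36&0\\ \hline
(H,Z),(Y,Z),(Y,H')&Y,Z\text{ double}&24&1/18&1
\end{array}$$
Proposition \ref{prop:paths} gives
$$c(A_3)=-36-24-40-16+\frac43=-\frac{344}3.$$
\end{example}

\end{document}
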